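\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\law}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\bp}{\bar\pi}

\begin{document}

\begin{center}
{\bf REGULAR VARIATION AND TAIL CHAINS OF\\ ASYMPTOTICALLY HOMOGENEOUS MARKOV CHAINS}
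\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
The limit theorem for the back-and-forth tail chain of a stationary Markov chain assumes that the stationary distribution is regularly varying. We turn this assumption into a conclusion. Suppose that the transition kernel is asymptotically homogeneous, at no particular rate, and that the stationary distribution has some but not all moments of positive order. Under a uniqueness property of the limit kernel, the distribution is then regularly varying, and the tail chain exists, as soon as extremes do not arise by jumps from much lower levels. No moment condition on the kernel is needed. The uniqueness property is essentially necessary, and on the real line it holds for all non-arithmetic kernels outside one explicit family. When jumps do contribute, we give necessary and sufficient conditions as well. As an application we answer a question of Cline and Pu on threshold AR-ARCH models of arbitrary order, for errors that have a moment beyond the predicted tail index.
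\end{quote}

% =====================================================================
\section{Introduction}
\label{S:intro}

Let $\{X_t : t \in \ZZ\}$ be a strictly stationary Markov chain in $\RR^d$, generated by
\begin{equation}
\label{E:MC}
  X_t = \Psi(X_{t-1}, \eps_t),
\end{equation}
where $\Psi$ is measurable and the innovations $\eps_t$ are identically distributed and independent of the past. Write $K(z,\cdot)$ for the law of $\Psi(z,\eps_1)$ and $\pi$ for the law of $X_0$. The support of $\pi$ is assumed to be unbounded throughout. The \emph{moment index} of the chain is
\[
  \alpha = \sup\{ s \ge 0 : \E|X_0|^s < \infty \}.
\]

We consider chains for which $\Psi(z,\eps_1)/|z|$ has, for large $|z|$, a limit law that depends only on the direction of $z$. Our aim is to decide when the path of such a chain, seen from a time at which it is large, converges to a back-and-forth tail chain.

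Forward tail chains go back to Smith \cite{Smith} and Perfekt \cite{Perfekt}. Segers \cite[Theorem~5.2]{Segers} proved the two-sided limit theorem on the real line, and Janssen and Segers \cite{JS} extended it to $\RR^d$. Besides asymptotic homogeneity, these two theorems make two assumptions. The first is that $\pi$ is regularly varying. The second is a growth bound on $\Psi$ that prevents the chain from returning to a high level just after leaving it; Resnick and Zeber \cite{RZ} study this assumption in terms of $K$.

Since $\pi$ is rarely explicit, the first assumption has to be imported from another theory. Renewal theory supplies it for affine recursions \cite{Kesten, GLP} and for maps that are close to homogeneous ones in an integrable sense \cite{Goldie, Mirek, ABB}. Some rate of convergence is inherent in these results, because they give exact Pareto tails. Denisov, Korshunov and Wachtel \cite{DKW} analyse the influence of the rate for chains on the integers, and recall that logarithmic asymptotics hold without it. The closest predecessor of our work is Cline \cite{Cline}, who obtained regular variation for first-order nonlinear AR-ARCH models by a Mercerian argument. For higher orders the question was raised by Cline and Pu \cite[after Theorem~3.5]{CP}. A separate literature treats regularly varying noise \cite{Grey, BDM, DM} and the boundary between the two regimes \cite{DK}.

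The contribution of the paper has three parts. First, regular variation is derived from the transition mechanism, with no rate of convergence, no densities, and no continuity or monotonicity of $\Psi$. For example, let $d=1$, suppose that $\Psi(z,\eps_1)/z$ converges in law as $z \to +\infty$ and as $z\to-\infty$, and assume
\begin{equation}
\label{E:mom}
  \E|\Psi(z,\eps_1)|^\gamma \le C(1+|z|)^\gamma \qquad \text{for all $z$.}
\end{equation}
Apart from explicit exceptions on the two limit laws, the single hypothesis $0<\alpha<\gamma$ then replaces both assumptions above (Corollary~\ref{C:line}). Second, in every dimension, \eqref{E:mom} can itself be replaced by conditions that are necessary as well as sufficient (Theorem~\ref{T:main}). Third, the hypothesis on the limit kernel that makes this possible, which we call rigidity, is necessary for continuous kernels with a finite moment (Theorem~\ref{T:converse}). We identify the index and the limit measure of $\pi$. In the light-noise case we do not determine the slowly varying factor, which need not tend to a positive constant (Example~\ref{Ex:sharp}).

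The proof shows that the rescaled versions of $\pi$ are relatively compact and then identifies their limit points. The first step is in the spirit of the Drasin--Shea theorem \cite[Chapter~5]{BGT}. The use of a Choquet--Deny theorem in the second step is familiar from other settings \cite{BBE, Korshunov, GLP}.

Section~\ref{S:forward} treats the forward tail chain, and section~\ref{S:invariant} introduces rigidity. Regular variation is proved in section~\ref{S:RV} and the main theorem in section~\ref{S:main}. Section~\ref{S:converse} contains the converse, and section~\ref{S:examples} gives applications and a counterexample.

We use the following notation. The unit sphere is $\Sp$, and $\Theta_t = X_t/|X_t|$. The set $\M$ consists of the Borel measures $\nu$ on $\RR^d\setminus\{0\}$ with $\bar\nu(r) = \nu(\{|z|>r\})<\infty$ for all $r>0$. Convergence in $\M$ is tested against bounded continuous functions that vanish near $0$. A measure $\nu$ is \emph{homogeneous of index $s$} if $\nu(r\,\cdot)=r^{-s}\nu$ for all $r>0$. Put
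\[
  \pi_x = \pi(x\,\cdot)/\bp(x) \in \M .
\]
The law $\pi$ is \emph{regularly varying} if $\pi_x$ converges as $x\to\infty$ to a homogeneous measure of positive index; this index is then $\alpha$. The class of regularly varying functions of index $\tau$ is $\RV_\tau$, weak convergence is written $\dto$, and $\rmd u^s$ means $su^{s-1}\rmd u$. The value of a constant $C$ may change from line to line.

% =====================================================================
\section{Forward tail chain}
\label{S:forward}

A \emph{tail kernel} is a Markov kernel $Q$ on $\RR^d$ such that $Q(rz,rB)=Q(z,B)$ for $r>0$, $Q(0,\cdot)=\delta_0$, and the laws $Q(\theta,\cdot)$, $\theta\in\Sp$, are tight. Let $D\subset\Sp$ be the closure of the set of points at which $\theta\mapsto Q(\theta,\cdot)$ is not weakly continuous. We call $Q$ \emph{continuous} if $D=\emptyset$, as is always the case for $d=1$. A Markov chain with kernel $Q$ is denoted by $\{M_t\}$, and $\E_z$ indicates that the chain under consideration starts at $z$. For $\nu\in\M$, the measure $\nu Q$ is always restricted to $\RR^d\setminus\{0\}$.

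For $z\ne0$, let
\[
  \Delta(z)=\sup_g \bigl|\E_z\, g(X_1/|z|)-\E_z\, g(M_1/|z|)\bigr|,
\]
where $g$ ranges over the $1$-Lipschitz functions with $|g|\le1$. Our first condition asks for asymptotic homogeneity only at the large states that the chain actually visits. The second one excludes rebounds from low levels.

\begin{condition}
\label{C:H}
There is a tail kernel $Q$ such that $\E[\Delta(X_0)\mid |X_0|>x]\to0$ as $x\to\infty$. If $D\neq\emptyset$, then in addition
\begin{equation}
\label{E:D}
  \lim_{\eta\downarrow0}\limsup_{x\to\infty}\Pr\bigl(\operatorname{dist}(\Theta_0,D)<\eta \bigm| |X_0|>x\bigr)=0.
\end{equation}
\end{condition}

\begin{condition}
\label{C:R}
For every integer $t\ge1$,
\begin{equation}
\label{E:R}
  \lim_{\eta\downarrow0}\limsup_{x\to\infty}\Pr\bigl(|X_t|\le\eta x,\ |X_{t+1}|>x \bigm| |X_0|>x\bigr)=0.
\end{equation}
\end{condition}

\begin{lemma}
\label{L:pair}
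Assume Condition~\ref{C:H}, and let $\pi_{x_n}\to\nu$ in $\M$ for some $x_n\to\infty$. Then $\nu$ does not charge $\{z: z/|z|\in D\}$, and $\nu Q\le\nu$. If $f$ is bounded, continuous, and zero whenever its first argument is near $0$, then
\begin{equation}
\label{E:pair}
  \frac{\E f(X_0/x_n,X_1/x_n)}{\bp(x_n)}\to\iint f(z,y)\,Q(z,\rmd y)\,\nu(\rmd z)=(\nu\otimes Q)(f).
\end{equation}
\end{lemma}

\begin{proof}
For each $\eta>0$ the ratio $\bp(\eta x_n)/\bp(x_n)$ is bounded. The first assertion therefore follows from \eqref{E:D} and the portmanteau theorem.

For a bounded Lipschitz function $f$ of $t+2$ arguments, put
\[
  f'(z_0,\ldots,z_t)=\int f(z_0,\ldots,z_t,y)\,Q(z_t,\rmd y).
\]
This function is continuous at every point where $z_t=0$ or $z_t/|z_t|\notin D$. Evaluate $f$ and $f'$ at the rescaled path $(X_i/x)$. On $\{\eta x<|X_t|\le Tx\}$, the conditional expectation of $f-f'$ given $X_0,\ldots,X_t$ is at most $C_T\Delta(X_t)$ in absolute value. Moreover, $\limsup_n\bp(Tx_n)/\bp(x_n)\to0$ as $T\to\infty$. By stationarity and Condition~\ref{C:H}, along $x=x_n$,
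\begin{equation}
\label{E:replace}
  \E[(f-f')\1(|X_t|>\eta x)]=o(\bp(x)).
\end{equation}
The case $t=0$ gives \eqref{E:pair} for Lipschitz functions, which suffices. To obtain $\nu Q\le\nu$, take $f(z,y)=\chi(z)g(y)$ with $g\ge0$ vanishing near $0$ and $0\le\chi\le1$, use stationarity, and let $\chi$ increase to $\1(z\ne0)$.
\end{proof}

\begin{theorem}
\label{T:forward}
Assume Condition~\ref{C:H}, and let $\pi$ be regularly varying with limit $\nu$. Let $M_0$ have the law $\nu(|z|>1,\ z/|z|\in\cdot\,)$, and let $Y$ be independent of $\{M_t\}$ with $\Pr(Y>y)=y^{-\alpha}$ for $y\ge1$. Then
\begin{equation}
\label{E:forward}
  \law\biggl(\frac{|X_0|}{x},\frac{X_0}{|X_0|},\ldots,\frac{X_t}{|X_0|}\biggm| |X_0|>x\biggr)\dto\law(Y,M_0,\ldots,M_t),
  \qquad x\to\infty,
\end{equation}
for every $t\ge0$ if and only if Condition~\ref{C:R} holds. That condition is automatically satisfied if $\E|M_1|^\alpha=1$ or if $\Pr(M_1=0)=0$.
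\end{theorem}

\begin{proof}
By the homogeneity of $\nu$ and $Q$, \eqref{E:forward} is equivalent to
\begin{equation}
\label{E:forward2}
  \frac{\E f(X_0/x,\ldots,X_t/x)}{\bp(x)}\to\int\E_z f(M_0,\ldots,M_t)\,\nu(\rmd z)
\end{equation}
for all bounded Lipschitz $f$ that vanish on $\{|z_0|\le\delta\}$ for some $\delta>0$. Lemma~\ref{L:pair} covers $t\le1$.

Assume \eqref{E:forward2} and \eqref{E:R} for some $t\geq1$, and let $f$ have $t+2$ arguments. By the tightness of $Q$, on $\{|z_t|\le\eta\}$ the difference $f'-f(z_0,\ldots,z_t,0)$ tends to zero uniformly as $\eta\downarrow0$. For $0<\delta'\le\delta$, regular variation and \eqref{E:R} at the threshold $\delta'x$ show that
\[
  \lim_{\eta\downarrow0}\limsup_{x\to\infty}
  \frac{\Pr(|X_0|>\delta x,\ |X_t|\le\eta x,\ |X_{t+1}|>\delta'x)}{\bp(x)}=0.
\]
Hence the indicator in \eqref{E:replace} may be removed. Since $\nu Q^t\le\nu$, the function $f'$ is almost everywhere continuous for the limit measure in \eqref{E:forward2}. Applying \eqref{E:forward2} to $f'$ completes the induction.

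Conversely, under \eqref{E:forward} the upper limit in \eqref{E:R} is at most $\Pr(Y|M_t|\le\eta,\,Y|M_{t+1}|\ge1)$. This tends to zero with $\eta$ because $0$ is absorbing.

By stationarity and Lemma~\ref{L:pair}, the same upper limit is always at most $1-(\nu\otimes Q)(|z|>\eta,\,|y|>1)$, which tends to $1-\overline{\nu Q}(1)=1-\E|M_1|^\alpha$. Finally, if $\Pr(M_1=0)=0$, then $\nu Q\le\nu$ gives $\Pr(M_t=0)=0$ for all $t$. In that case \eqref{E:forward2} implies \eqref{E:R} for the same $t$, so the induction needs no assumption.
\end{proof}

The hypotheses of \cite{Segers} and \cite{JS} imply Condition~\ref{C:H}. They also imply Condition~\ref{C:R}, because they require either that $\Pr(M_1=0)=0$ or that $\sup_{|z|\le x}|\Psi(z,\eps_1)|=O(x)$ almost surely.

% =====================================================================
\section{Invariant measures of tail kernels}
\label{S:invariant}

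This section concerns $Q$ alone. A measure $\nu\in\M$ is \emph{invariant} if $\nu Q=\nu$. It is \emph{of order $s$} if for every $\eta>0$ there is a $C$ such that
\[
  \bar\nu(r)\le C\,(r^{-s-\eta}\vee r^{-s+\eta}),\qquad r>0 .
\]
For complex $w$ with positive real part and functions $f$ on $\Sp$, put
\[
  Q_wf(\theta)=\E_\theta\bigl[|M_1|^wf(M_1/|M_1|)\1(M_1\ne0)\bigr],
  \qquad
  k(s)=\limsup_{n\to\infty}\Bigl(\sup_{\theta\in\Sp}\E_\theta|M_n|^s\Bigr)^{1/n}.
\]
In polar coordinates, the measure $\Upsilon(\rmd\theta)\,sr^{-s-1}\rmd r$ is invariant if and only if $\Upsilon Q_s=\Upsilon$. Let $\Lambda$ be the set of $s>0$ for which a probability measure $\Upsilon$ with this property exists.

\begin{definition}
\label{D:rigid}
The tail kernel $Q$ is \emph{rigid at} $s>0$ if
\begin{itemize}
\item[(i)] up to a constant factor, there is at most one nonzero invariant measure of order $s$;
\item[(ii)] $s$ is a limit, from the left and from the right, of points outside $\Lambda$.
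\end{itemize}
\end{definition}

If the measure in (i) exists, it is proportional to each of its dilations, and so it is homogeneous of index $s$. We denote it by $\nu_s$, normalized so that $\bar\nu_s(1)=1$.

For $d=1$, a tail kernel is given by two random variables $A_+$ and $A_-$ through $Q(\pm1,\cdot)=\law(\pm A_\pm)$. For signs $\sigma,\tau$, let
\[
  \mu_{\sigma\tau}=\Pr(\log|A_\sigma|\in\cdot\,,\ \sigma\tau A_\sigma>0),
  \qquad W_\sigma=\sum_{n\ge0}\mu_{\sigma\sigma}^{*n}.
\]
Put $\mu_+=\mu_{++}+\mu_{+-}*W_-*\mu_{-+}$ and define $\mu_-$ symmetrically. Thus $\mu_\sigma$ is the possibly defective law of $\log|M_t|$ at the first return to the initial sign $\sigma$. We call $Q$ \emph{non-arithmetic} if each of $\mu_+$ and $\mu_-$ is either zero or not concentrated on any lattice $a\ZZ$.

\begin{proposition}
\label{P:line}
Let $d=1$ and let $Q$ be non-arithmetic. Then $\Lambda$ has at most two points, and every invariant measure of order $s>0$ is homogeneous. The kernel is rigid at $s$ unless
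\begin{equation}
\label{E:exception}
  A_+\ge0,\quad A_-\ge0 \quad\text{almost surely, and}\quad \E A_+^s=\E A_-^s=1.
\end{equation}
\end{proposition}

\begin{proof}
We use Deny's theorem \cite{Deny}: if a finite measure $\mu$ on $\RR$ is not concentrated on a lattice $a\ZZ$, then every nonnegative Radon solution of $m=m*\mu$ is a nonnegative combination of the measures $e^{-su}\rmd u$ with $\int e^{su}\mu(\rmd u)=1$. If $m([0,\infty))<\infty$, only roots $s>0$ can occur. If $\mu(\RR)\le1$, there is at most one such root, by strict convexity.

Let $\nu$ be invariant, and let $m_\pm$ be the images under $\log|z|$ of its restrictions to the two half-lines. Then $m_\tau=\sum_\sigma m_\sigma*\mu_{\sigma\tau}$. Iterating the equation for $m_-$ gives
\[
  m_-=m_+*\mu_{+-}*W_-+m',\qquad\text{where}\quad 0\le m'=m'*\mu_{--}.
\]

Suppose that $\mu_{+-}$ and $\mu_{-+}$ are both nonzero. Then $m_-\ge m'*W_-*\mu_{-+}*\mu_{+-}$ and $m'*W_-=\infty\cdot m'$, so $m'=0$. Hence $m_+=m_+*\mu_+$, and $m_+$ determines $m_-$. By Deny's theorem, $\nu$ is homogeneous and unique up to a factor.

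Otherwise we may assume $\mu_{-+}=0$, so that $\mu_\sigma=\mu_{\sigma\sigma}$. Then $m_+=c\,e^{-s_+u}\rmd u$ and $m'=c'e^{-s_-u}\rmd u$, where $s_\sigma$ is the positive root for $\mu_\sigma$; a term is absent if its root does not exist. So $\nu$ is the sum of the two homogeneous invariant measures corresponding to $(m_+,m_+*\mu_{+-}*W_-)$ and $(0,m')$. If $s_+\ne s_-$, at most one of them can be present in a measure of order $s$. If $s_+=s_-$ and $c>0$, then $m_+*W_-=\infty\cdot m_+$ forces $\mu_{+-}=0$, which is \eqref{E:exception}.
\end{proof}

In higher dimensions, rigidity follows from spectral information. We say that $Q$ has \emph{Cram\'er index} $\alpha_0>0$ if
\[
  k(s)<1\quad\text{for }0<s<\alpha_0,\qquad\text{and}\qquad\inf_{n,\theta}\E_\theta|M_n|^{\alpha_0}>0 .
\]
By H\"older's inequality, $\inf_\theta\E_\theta|M_n|^s\to\infty$ then holds for every $s>\alpha_0$. In particular $\Lambda\subset\{\alpha_0\}$.

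\begin{proposition}
\label{P:spectral}
Let $Q$ have Cram\'er index $\alpha_0$, and suppose that
\begin{itemize}
\item[(i)] $\sup_{n,\theta}\E_\theta|M_n|^{\alpha_0}<\infty$, and $\sup_\theta\E_\theta|M_1|^\gamma<\infty$ for some $\gamma>\alpha_0$;
\item[(ii)] at most one probability measure satisfies $\Upsilon Q_{\alpha_0}=\Upsilon$;
\item[(iii)] there is a Banach space of bounded Borel functions on $\Sp$, containing the Lipschitz functions and with a norm dominating the supremum norm, on which $\xi\mapsto Q_{\alpha_0+i\xi}$ is $C^2$ in operator norm and $I-Q_{\alpha_0+i\xi}$ is invertible for all real $\xi\ne0$.
\end{itemize}
Then $Q$ is rigid at $\alpha_0$.
\end{proposition}

\begin{proof}
By Fatou's lemma, $u=\liminf_n Q_{\alpha_0}^n1$ satisfies $Q_{\alpha_0}u\le u$. The decreasing limit $h=\lim_n Q^n_{\alpha_0}u$ lies between two positive constants and is fixed by $Q_{\alpha_0}$. Extend it by $h(r\theta)=r^{\alpha_0}h(\theta)$, so that $Qh=h$.

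Since $h\wedge1\le C|z|^s$ for $s<\alpha_0$, there is an $n$ with $Q^n(h\wedge1)\le1/2$ on $\{h\le2\}$. For $t>0$ put
\[
  \psi_t=h\wedge t-Q^n(h\wedge t).
\]
Then $0\le\psi_t\le t$, and $\psi_t\ge t/2$ on $\{t\le h\le2t\}$. On $\{h\le t\}$ we have $\psi_t=Q^n(h-t)_+=O(|z|^\gamma)$.

Let $\nu$ be invariant and of order $\alpha_0$. The last bound shows that $\nu(\psi_t)<\infty$. The function $h\wedge t-h\wedge1$ is $\nu$-integrable, so invariance gives $\nu(\psi_t)=\nu(\psi_1)$. It follows that $\nu(t\le h\le2t)\le C/t$, and therefore
\begin{equation}
\label{E:bounded}
  \bar\nu(r)\le Cr^{-\alpha_0},\qquad r>0.
\end{equation}

Now let $f$ be Lipschitz on $\Sp$, let $\varphi$ be smooth with compact support in $\RR\setminus\{0\}$, and set
\[
  g(r\theta)=\int r^{\alpha_0+i\xi}\varphi(\xi)\,[(I-Q_{\alpha_0+i\xi})^{-1}f](\theta)\,\rmd\xi .
\]
Two integrations by parts give $|g(r\theta)|\le Cr^{\alpha_0}/(1+\log^2r)$. By \eqref{E:bounded}, $g$ is $\nu$-integrable, so $\nu(g-Qg)=0$. Here
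\[
  (g-Qg)(r\theta)=r^{\alpha_0}f(\theta)\int r^{i\xi}\varphi(\xi)\,\rmd\xi .
\]
Let $m_f$ be the image of $|z|^{\alpha_0}f(z/|z|)\nu(\rmd z)$ under $\log|z|$. By \eqref{E:bounded}, its variation on unit intervals is bounded. We have just shown that its Fourier transform is supported at $0$. So $m_f$ has a polynomial density, which must be constant. As $f$ is arbitrary, $\nu$ is homogeneous, and (ii) gives uniqueness.
\end{proof}

% =====================================================================
\section{Regular variation of the stationary distribution}
\label{S:RV}

The tail kernel says nothing about large values that arise in one step from a much lower level. The next condition concerns only those values.

\begin{condition}
\label{C:J}
There are $\lambda\in\M$ and a bounded function $V$ such that, for every bounded continuous $f$,
\[
  \lim_{R\to\infty}\limsup_{x\to\infty}\frac1{\bp(x)}
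  \Bigl|\E\bigl[f(X_1/x)\1(|X_1|>x\vee R|X_0|)\bigr]-V(x)\int_{|y|>1}f\,\rmd\lambda\Bigr|=0.
\]
Here either $\lambda\ne0$ is homogeneous of index $\beta\in(0,\infty)$ and $V\in\RV_{-\beta}$, or $\lambda=0$, $V=0$ and $\beta=\infty$.
\end{condition}

For $\lambda=0$ the condition says that jumps are negligible:
\begin{equation}
\label{E:nojump}
  \lim_{R\to\infty}\limsup_{x\to\infty}\Pr\bigl(|X_1|>R|X_0|\bigm||X_1|>x\bigr)=0.
\end{equation}

The main step is to pass from the existence of moments to uniform bounds on the ratios $\bp(rx)/\bp(x)$. Let $0<\alpha<\infty$, and fix $s>0$ with $s\ne\alpha$. Put $T_x=(0,x)$ if $s>\alpha$ and $T_x=(x,\infty)$ if $s<\alpha$, and define
\[
  \phi_x(r)=\int_{T_x}\1(r>u)\,\rmd u^s=
  \begin{cases}(r\wedge x)^s,& s>\alpha,\\ (r^s-x^s)_+,& s<\alpha,\end{cases}
  \qquad
  I_s(x)=\E\phi_x(|X_0|)=\int_{T_x}\bp(u)\,\rmd u^s .
\]
Then $0<I_s(x)<\infty$, and $I_s(x)\to\infty$ if $s>\alpha$. In both cases, every bounded measurable $G\ge0$ therefore satisfies
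\begin{equation}
\label{E:average}
  \limsup_{x\to\infty}\frac1{I_s(x)}\int_{T_x}G(u)\,\rmd u^s\le\limsup_{u\to\infty}\frac{G(u)}{\bp(u)}.
\end{equation}
Suppose that $V$ is of the form in Condition~\ref{C:J} and that $V=O(\bp)$. Then $\alpha\le\beta$, and for $s\notin\{\alpha,\beta\}$,
\begin{equation}
\label{E:V}
  \int_{T_x}V(u)\,\rmd u^s=O(x^s\bp(x))+o(I_s(x)).
\end{equation}
Indeed, the integral is $O(x^sV(x))$ by Karamata's theorem if $s<\alpha$ or $s>\beta$, and it is bounded if $\alpha<s<\beta$.

\begin{lemma}
\label{L:key}
Assume Condition~\ref{C:H} and $0<\alpha<\infty$, and let $s\notin\Lambda\cup\{\alpha\}$ be positive. Suppose that for every $\eta>0$ there are $R\ge1$ and $C$ such that, for all large $x$,
\begin{equation}
\label{E:UI}
  \E\bigl[\phi_x(|X_1|)\1(|X_1|>R|X_0|)\bigr]\le\eta I_s(x)+Cx^s\bp(x).
\end{equation}
Then $I_s(x)=O(x^s\bp(x))$. Consequently, for all large $x$,
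\begin{equation}
\label{E:Potter}
  \bp(rx)\le Cr^{-s}\bp(x)\qquad
  \begin{cases}\text{for all } 0<r\le1,&\text{if }s>\alpha,\\ \text{for all }r\ge1,&\text{if }s<\alpha.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x^s\bp(x)=o(I_s(x))$ along a sequence $x\to\infty$. Define probability measures on $\Sp$ by
\[
  \Upsilon_x(f)=\E[\phi_x(|X_0|)f(\Theta_0)]/I_s(x),
\]
and pass to a subsequence along which $\Upsilon_x\dto\Upsilon$. We show that $\Upsilon Q_s=\Upsilon$, contrary to $s\notin\Lambda$. By \eqref{E:average} and Condition~\ref{C:H},
\begin{equation}
\label{E:tilted}
  \E[\phi_x(|X_0|)\Delta(X_0)]=o(I_s(x))\qquad\text{and}\qquad\Upsilon(D)=0.
\end{equation}

Fix a continuous $f:\Sp\to[0,1]$ and $\eta>0$, and take $R$ at least as large as in \eqref{E:UI}. Put $\chi(\rho)=(2-\rho/R)_+\wedge1$ and
\[
  g(y)=|y|^sf(y/|y|)\chi(|y|),\qquad g(0)=0.
\]
The function $g$ is continuous and has compact support. For both forms of $\phi_x$,
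\[
  |\phi_x(\rho r)-\rho^s\phi_x(r)|\le(2Rx)^s\,\1(r\vee\rho r>x),\qquad 0\le\rho\le2R .
\]
Apply this with $r=|X_0|$ and $\rho=|X_1|/|X_0|$, where $\rho=\infty$ if $X_0=0$. We obtain
\begin{align*}
  \E[\phi_x(|X_1|)f(\Theta_1)\chi(\rho)]
  &=\E[\phi_x(|X_0|)g(X_1/|X_0|)]+O(x^s\bp(x))\\
  &=I_s(x)\{\Upsilon_x(Qg)+o(1)\}.
\end{align*}
The second equality uses \eqref{E:tilted} and uniform approximation of $g$ by Lipschitz functions. By stationarity and \eqref{E:UI}, the left-hand side lies between $I_s(x)\{\Upsilon_x(f)-\eta-o(1)\}$ and $I_s(x)\Upsilon_x(f)$. As $Qg$ is continuous off $D$, we conclude that
\[
  \Upsilon(f)-\eta\le\Upsilon(Qg)\le\Upsilon(f).
\]
Let $R\to\infty$, using monotone convergence, and then $\eta\downarrow0$. This gives $\Upsilon(Q_sf)=\Upsilon(f)$, the desired contradiction. Finally, \eqref{E:Potter} follows from $\phi_x(rx)\bp(rx)\le I_s(x)$.
\end{proof}

Write $U\lambda=\sum_{n\ge0}\lambda Q^n$.

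\begin{theorem}
\label{T:RV}
Assume Condition~\ref{C:H}. If $\pi$ is regularly varying, then $0<\alpha<\infty$ and Condition~\ref{C:J} holds. Conversely, suppose that $0<\alpha<\infty$, that Condition~\ref{C:J} holds, and that $Q$ is rigid at $\alpha$. Then $\bp\in\RV_{-\alpha}$, and the following statements hold.
\begin{itemize}
\item[(a)] If $\beta>\alpha$ or $U\lambda\notin\M$, then $V=o(\bp)$, $\alpha\in\Lambda$, and $\pi_x\to\nu_\alpha$.
\item[(b)] If $\alpha\notin\Lambda$, then $\beta=\alpha$ and $\pi(x\,\cdot)/V(x)\to U\lambda$ in $\M$.
\item[(c)] In all cases, $\pi$ is regularly varying if and only if $V(x)/\bp(x)$ converges.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi$ be regularly varying with limit $\nu$, and let $f\ge0$ be bounded and continuous. By Lemma~\ref{L:pair}, for all but countably many $R$,
\[
  \frac{\E[f(X_1/x)\1(x<|X_1|\le R|X_0|)]}{\bp(x)}\to\int_{1<|y|\le R|z|}f(y)\,\rmd(\nu\otimes Q).
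\]
Both sides increase with $R$. Hence Condition~\ref{C:J} holds with $\lambda=\nu-\nu Q$, and with $V=\bp$ if $\lambda\ne0$. We turn to the converse.

\smallskip
\emph{Step 1: compactness.} Taking $f=1$ in Condition~\ref{C:J} shows that $V=O(\bp)$. It also shows that for each $\eta>0$ there is an $R$ such that
\[
  \Pr(|X_1|>u\vee R|X_0|)\le\bar\lambda(1)V(u)+\eta\bp(u)\qquad\text{for large $u$}.
\]
Integrate over $T_x$ with respect to $\rmd u^s$. By \eqref{E:average} and \eqref{E:V}, we obtain \eqref{E:UI} for every $s\notin\{\alpha,\beta\}$. By rigidity and Lemma~\ref{L:key}, \eqref{E:Potter} holds for values of $s$ arbitrarily close to $\alpha$ on either side. So every sequence $x_n\to\infty$ has a subsequence along which
\[
  \pi_{x_n}\to\nu\quad\text{in }\M,\qquad V(x_n)/\bp(x_n)\to c\in[0,\infty).
\]
The limit $\nu$ is of order $\alpha$, and it is nonzero because $\nu(|z|\ge1)\ge1$. If $\beta>\alpha$, then $c=0$, since $x^s\bp(x)\ge I_s(x)/C\to\infty$ for some $s\in(\alpha,\beta)$.

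\smallskip
\emph{Step 2: an equation for $\nu$.} Let $f\ge0$ be bounded, continuous and zero on $\{|y|\le\delta\}$. Split $\E f(X_1/x_n)/\bp(x_n)$ according to whether $|X_1|\le R|X_0|$ or not, and let first $n$ and then $R$ tend to infinity. By Lemma~\ref{L:pair}, the first part tends to $(\nu Q)(f)$. By Condition~\ref{C:J} at the threshold $\delta x_n$, and since $\bp(\delta x_n)=O(\bp(x_n))$, the second part tends to
\[
  c\,\delta^{-\beta}\int f(\delta y)\,\lambda(\rmd y)=c\lambda(f),
\]
read as zero if $\lambda=0$. Stationarity now yields
\begin{equation}
\label{E:balance}
  \nu=\nu Q+c\lambda .
\end{equation}

\smallskip
\emph{Step 3: identification.} Iterating \eqref{E:balance} gives $cU\lambda\le\nu$. In particular $c=0$ if $U\lambda\notin\M$. The difference $\nu-cU\lambda$ is invariant and of order $\alpha$. It is thus a multiple of $\nu_\alpha$ if $\alpha\in\Lambda$, and zero otherwise. Since $c>0$ requires $\beta=\alpha$, the measure $\nu$ is homogeneous of index $\alpha$. So it does not charge spheres, and $\bar\nu(r)=r^{-\alpha}$. This proves $\bp\in\RV_{-\alpha}$.

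Because $\bar\nu(1)=1$, the number $c$ determines $\nu$. If $\lambda\ne0$, then $\nu$ also determines $c$, by \eqref{E:balance}. This proves (c). In case (a) every limit point has $c=0$, and in case (b) every limit point has $c=1/\overline{U\lambda}(1)$.
\end{proof}

The proof that $\bp\in\RV_{-\alpha}$ uses Definition~\ref{D:rigid}(i) only to know that invariant measures of order $\alpha$ are homogeneous.

Conditions~\ref{C:R} and \ref{C:J} involve the unknown tail $\bp$. Both follow from a bound on the transition kernel.

\begin{condition}
\label{C:N}
There are $C,\gamma>0$ and a bounded function $V$ such that
\[
  K(z,\{|y|>x\})\le C\bigl\{(1+|z|)^\gamma x^{-\gamma}+V(x)\bigr\},\qquad z\in\RR^d,\ x>0.
\]
Here either $V=0$, and we put $\lambda=0$ and $\beta=\infty$; or $V\in\RV_{-\beta}$ with $0<\beta<\gamma$, the limit $\lambda_z=\lim_{x\to\infty} K(z,x\,\cdot)/V(x)$ exists in $\M$ for every $z$, and $\lambda=\int\lambda_z\,\pi(\rmd z)\ne0$.
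\end{condition}

By Markov's inequality, \eqref{E:mom} implies this condition with $V=0$.

\begin{proposition}
\label{P:N}
Assume Conditions~\ref{C:H} and \ref{C:N}, with $0<\alpha<\gamma$. If $(\alpha,\gamma)$ contains a point $s\notin\Lambda\cup\{\beta\}$, then Condition~\ref{C:R} holds, and Condition~\ref{C:J} holds with the same $V$ and $\lambda$.
\end{proposition}

\begin{proof}
By the Markov property, the upper limit in \eqref{E:R} is at most $C\eta^\gamma$. Fatou's lemma gives $V=O(\bp)$. Since $(1+r)/(u\vee Rr)\le u^{-1}+(r/u)\wedge R^{-1}$, every Borel set $B$ satisfies
\begin{equation}
\label{E:jump}
  \Pr(|X_1|>u\vee R|X_0|,\ X_0\in B)\le C\Bigl\{\pi(B)V(u)+u^{-\gamma}+\E\Bigl(\frac{|X_0|}{u}\wedge\frac1R\Bigr)^{\gamma}\Bigr\}.
\end{equation}
For $R\ge1$,
\[
  \int_0^x\Bigl(\frac ru\wedge\frac1R\Bigr)^\gamma\rmd u^s
  \le\min\Bigl\{R^{-\gamma}x^s,\ \frac{\gamma}{\gamma-s}R^{s-\gamma}r^s\Bigr\}\le CR^{s-\gamma}(r\wedge x)^s .
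\]
Integrating \eqref{E:jump} over $(1,x)$ and using \eqref{E:V}, we obtain \eqref{E:UI}. Lemma~\ref{L:key} then gives $I_s(x)=O(x^s\bp(x))$. It follows that $x^{-\gamma}=o(\bp(x))$ and
\[
  \E\Bigl(\frac{|X_0|}{x}\wedge\frac1R\Bigr)^{\gamma}\le R^{s-\gamma}x^{-s}I_s(x)\le CR^{s-\gamma}\bp(x).
\]

Now split the expectation in Condition~\ref{C:J} at $|X_0|=T$. By \eqref{E:jump}, the part with $|X_0|>T$ is bounded by $C\{\bp(T)+R^{s-\gamma}+o(1)\}\bp(x)$. If $V=0$, the other part is $o(\bp(x))$. If $V\ne0$, dominated convergence shows that it equals
\[
  V(x)\Bigl\{\int_{|z|\le T}\int_{|y|>1}f\,\rmd\lambda_z\,\pi(\rmd z)+o(1)\Bigr\}.
\]
Let $T\to\infty$ and then $R\to\infty$.
\end{proof}

% =====================================================================
\section{Back-and-forth tail chains of stationary Markov chains}
\label{S:main}

Let $\nu$ be homogeneous of index $\alpha$, with $\bar\nu(1)=1$ and $\nu Q\le\nu$. Disintegrate $\nu\otimes Q$ in polar coordinates for its second argument, and send the missing mass to $0$. This gives a Markov kernel $Q^*$ with the same scaling as $Q$, with $Q^*(0,\cdot)=\delta_0$, and such that
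\begin{equation}
\label{E:adjoint}
  \nu(\rmd y)\,Q^*(y,\rmd z)=\nu(\rmd z)\,Q(z,\rmd y)\qquad\text{on }\{y\ne0,\ z\ne0\}.
\end{equation}
This is the adjoint relation of \cite{Segers, JS}. The \emph{back-and-forth tail chain} $\{M_t:t\in\ZZ\}$ starts from $M_0$ as in Theorem~\ref{T:forward}. Given $M_0$, it runs forward with kernel $Q$ and, independently, backward with kernel $Q^*$. The statement of interest is that, for some such $\nu$ and all integers $n,t\ge0$,
\begin{equation}
\label{E:BFTC}
  \law\biggl(\frac{|X_0|}{x},\frac{X_{-n}}{|X_0|},\ldots,\frac{X_t}{|X_0|}\biggm||X_0|>x\biggr)\dto\law(Y,M_{-n},\ldots,M_t),
  \qquad x\to\infty,
\end{equation}
with $Y$ as before. By \cite[Theorem~2.1]{BS}, it implies that all finite-dimensional distributions of $\{X_t\}$ are multivariate regularly varying.

\begin{theorem}
\label{T:main}
Let $\{X_t\}$ be a stationary Markov chain satisfying Condition~\ref{C:H}, with $0<\alpha<\infty$.
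\begin{itemize}
\item[(i)] Relation \eqref{E:BFTC} holds if and only if $\pi$ is regularly varying and Condition~\ref{C:R} holds.
\item[(ii)] Let $Q$ be rigid at $\alpha$. Then \eqref{E:BFTC} holds with $\E|M_1|^\alpha=1$ if and only if \eqref{E:nojump} holds. In that case $\nu=\nu_\alpha$. The bound \eqref{E:mom} for some $\gamma>\alpha$ is sufficient.
\item[(iii)] Let $Q$ be rigid at $\alpha$, and suppose that $\alpha\notin\Lambda$ or that $\sum_n\E_\theta|M_n|^\alpha=\infty$ for all $\theta\in\Sp$. Then $\pi$ is regularly varying if and only if Condition~\ref{C:J} holds, and \eqref{E:BFTC} holds if and only if Conditions~\ref{C:R} and \ref{C:J} hold.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Necessity follows from Theorem~\ref{T:forward}. For sufficiency we use the time-shift argument of \cite[Theorem~5.2]{Segers}. We must extend \eqref{E:forward2} to bounded Lipschitz functions $f(z_{-n},\ldots,z_t)$ that vanish on $\{|z_0|\le\delta\}$. The case $n=0$ is Theorem~\ref{T:forward}.

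By induction on $n$ we may subtract $f(0,z_{-n+1},\ldots,z_t)$, and so assume that $f=0$ when $z_{-n}=0$. Then $f$ is within $C\eta\1(|z_0|>\delta)$ of a bounded Lipschitz function $f_\eta$ that vanishes both on $\{|z_0|\le\delta\}$ and on $\{|z_{-n}|\le\eta\}$. By stationarity and \eqref{E:forward2}, the normalized expectation of $f_\eta$ converges to
\[
  \int f_\eta\ \nu(\rmd z_{-n})\,Q(z_{-n},\rmd z_{-n+1})\cdots Q(z_{t-1},\rmd z_t).
\]
As $0$ is absorbing for $Q$ and $Q^*$, only paths with $z_{-n},\ldots,z_0$ all nonzero contribute. Applying \eqref{E:adjoint} $n$ times turns the integral into $\int\E_zf_\eta(M_{-n},\ldots,M_t)\,\nu(\rmd z)$. Let $\eta\downarrow0$.

(ii) Under \eqref{E:nojump}, Theorem~\ref{T:RV}(a) gives $\pi_x\to\nu_\alpha$. Invariance gives $\E|M_1|^\alpha=1$, so Condition~\ref{C:R} holds by Theorem~\ref{T:forward}, and (i) applies. Conversely, if \eqref{E:BFTC} holds with $\E|M_1|^\alpha=1$, then the measure $\lambda=\nu-\nu Q$ in the proof of Theorem~\ref{T:RV} is zero. The last assertion follows from Proposition~\ref{P:N}.

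(iii) Assume Condition~\ref{C:J}. If $\beta=\alpha$ and the series diverges for all $\theta$, then $\overline{U\lambda}(1)=\infty$. So case (a) or case (b) of Theorem~\ref{T:RV} always applies. Combine that theorem with (i).
\end{proof}

\begin{corollary}
\label{C:line}
Let $d=1$ and $0<\alpha<\infty$, and let $\Psi(z,\eps_1)/z\dto A_\pm$ as $z\to\pm\infty$. Suppose that the corresponding tail kernel is non-arithmetic and that \eqref{E:exception} fails for $s=\alpha$. Then \eqref{E:BFTC} holds with $\E|M_1|^\alpha=1$ if and only if \eqref{E:nojump} holds. In particular, it holds whenever \eqref{E:mom} holds for some $\gamma>\alpha$. If $A_+$ and $A_-$ are each negative with positive probability, then $\pi$ is regularly varying if and only if Condition~\ref{C:J} holds.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{P:line} and Theorem~\ref{T:main}. In the last case, $\alpha\in\Lambda$ means that the irreducible $2\times2$ matrix $Q_\alpha$ has Perron root $1$, so the series in (iii) diverges.
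\end{proof}

In the exceptional case \eqref{E:exception}, either of \eqref{E:nojump} and \eqref{E:mom} with $\gamma>\alpha$ still gives $\bp\in\RV_{-\alpha}$, by the remark after Theorem~\ref{T:RV}. Only the balance between the two tails can fail. For what happens in the arithmetic case, see \cite{Kevei}.

It remains to read off $\alpha$ from the transition mechanism.

\begin{lemma}
\label{L:drift}
Assume Condition~\ref{C:N}, let $0<s<\gamma\wedge\beta$, and let $n\ge1$.
\begin{itemize}
\item[(i)] If $\limsup_{|z|\to\infty}\E_z|X_n|^s/|z|^s<1$, then $\E|X_0|^s<\infty$.
\item[(ii)] If $\liminf_{|z|\to\infty}\E_z|X_n|^s/|z|^s>1$, then $\E(|X_0|\wedge x)^s=O(x^s\bp(x))$, and so $\alpha\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition~\ref{C:N} implies
\begin{equation}
\label{E:nstep}
  \E_z|X_n|^{s'}\le C_{n,s'}(1+|z|)^{s'},\qquad 0<s'<\gamma\wedge\beta .
\end{equation}
In case (i), therefore, $\E_z|X_n|^s\le\rho|z|^s+C$ for all $z$ and some $\rho<1$. By iteration and Jensen's inequality,
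\[
  \E[|X_0|^s\wedge T]\le\E[\{\rho^j|X_0|^s+C/(1-\rho)\}\wedge T].
\]
Let $j\to\infty$ and then $T\to\infty$.

In case (ii), \eqref{E:nstep} with $s'>s$ provides $R\ge1$ and $c,x_0>0$ such that $\E_z(|X_n|\wedge R|z|)^s\ge(1+c)|z|^s$ for $|z|>x_0$. For $x>x_0$ put $g(z)=\{(|z|\wedge Rx)^s-x_0^s\}_+$. Then
\[
  K^ng(z)-g(z)\ge c|z|^s\1(x_0<|z|\le x)-(Rx)^s\1(|z|>x).
\]
Integrating against $\pi$ gives $c\,\E[|X_0|^s\1(x_0<|X_0|\le x)]\le(Rx)^s\bp(x)$. The left-hand side increases with $x$ and is eventually positive, which proves the claim.
\end{proof}

The following corollary covers light noise, heavy noise, and the boundary between them.

\begin{corollary}
\label{C:range}
Let $Q$ be continuous, let $\Delta(z)\to0$ as $|z|\to\infty$, and assume Condition~\ref{C:N}.
\begin{itemize}
\item[(i)] Suppose that $Q$ has Cram\'er index $\alpha_0$ and is rigid at $\alpha_0$, with $\alpha_0<\gamma$ and $\alpha_0\le\beta$. Then \eqref{E:BFTC} holds with $\alpha=\alpha_0$ and $\nu=\nu_{\alpha_0}$.
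\item[(ii)] Suppose that $V\ne0$ and that $k(s)<1$ for some $s>\beta$. Then \eqref{E:BFTC} holds with $\alpha=\beta$, and $\pi(x\,\cdot)/V(x)\to U\lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
If $r_j\to\infty$ and $z_j/r_j\to z$, then $K(z_j,r_j\,\cdot)\dto Q(z,\cdot)$; for $z=0$ this follows from Condition~\ref{C:N}. By induction the same holds for $K^n$ and $Q^n$. Together with \eqref{E:nstep}, this shows that for $s<\gamma\wedge\beta$ the upper and lower limits in Lemma~\ref{L:drift} lie between $\inf_\theta\E_\theta|M_n|^s$ and $\sup_\theta\E_\theta|M_n|^s$. Also $V=O(\bp)$ by Fatou's lemma, so $\alpha\le\beta$.

In case (i), Lemma~\ref{L:drift} now gives $\alpha=\alpha_0$. In case (ii), Jensen's inequality gives $k<1$ on $(0,s]$, so $\alpha=\beta$ and $\Lambda\cap(0,s]=\emptyset$. Moreover, an invariant measure $\nu$ of order $\beta$ satisfies
\[
  \bar\nu(r)\le\int\bigl(r^{-s}\E_z|M_n|^s\wedge1\bigr)\,\nu(\rmd z)\to0,\qquad n\to\infty,
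\]
so $Q$ is rigid at $\beta$. In both cases, conclude by Proposition~\ref{P:N} and Theorems~\ref{T:RV} and \ref{T:main}(iii).
\end{proof}

% =====================================================================
\section{Necessity of rigidity}
\label{S:converse}

If rigidity fails, a stationary distribution can pass slowly from one invariant measure to another as the level rises.

\begin{theorem}
\label{T:converse}
Let $Q$ be a continuous tail kernel with $\sup_\theta\E_\theta|M_1|^\gamma<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $Q$ is rigid at every point of $(0,\gamma)$.
\item[(ii)] Every stationary chain that satisfies Condition~\ref{C:H} with this $Q$, as well as \eqref{E:nojump} and $0<\alpha<\gamma$, has a regularly varying marginal distribution.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:RV}, (i) implies (ii). Suppose that (i) fails.

\smallskip
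\emph{Step 1: a sequence of invariant measures.} We find $0<a<b<\gamma$, numbers $\alpha_j\in[a,b]$ with $a/2>|\alpha_{j+1}-\alpha_j|\to0$, and a non-convergent sequence of invariant measures $\mu_j$ of order $\alpha_j$, such that $\bar\mu_j(1)=1$ and
\begin{equation}
\label{E:uniform}
  \bar\mu_j(rx)\le C(r^{-a}\vee r^{-b})\,\bar\mu_j(x)\qquad\text{for all $j$ and all $r,x>0$}.
\end{equation}
If $\Lambda\cap(0,\gamma)$ contains an interval $[a,b]$, take homogeneous measures whose indices travel back and forth between $a$ and $b$.

Otherwise, there are two non-proportional invariant measures of the same order $\alpha_*\in(0,\gamma)$, and we let $\mu_j$ alternate between them. Choose $0<a<\alpha_*<b<\gamma$ with $a,b\notin\Lambda$, and let $\mu$ be either measure. The proof of Lemma~\ref{L:key} applies with $\mu\otimes Q$ in place of the law of $(X_0,X_1)$ and $\alpha_*$ in place of $\alpha$. It applies to arbitrary sequences of thresholds in $(0,\infty)$, since now $\Delta=0$ and $D=\emptyset$. So it suffices to check \eqref{E:UI} for all $x>0$ and $s\in\{a,b\}$.

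For $s=b$, the inequality $\phi_x(\rho r)\le\rho^b\phi_x(r)$ for $\rho\ge1$ bounds the left-hand side of \eqref{E:UI} by $CR^{b-\gamma}I_b(x)$. Hence $0<I_b(x)\le Cx^b\bar\mu(x)$ for all $x>0$. It follows that
\[
  (\mu\otimes Q)(|y|>u\vee R|z|)\le C\int\Bigl(\frac{|z|}u\wedge\frac1R\Bigr)^\gamma\mu(\rmd z)\le CR^{b-\gamma}\bar\mu(u),\qquad u>0 .
\]
Integration gives \eqref{E:UI} for $s=a$, and \eqref{E:uniform} follows.

\smallskip
\emph{Step 2: the chain.} Choose $\eta_j\in(0,a/2]$ with $\eta_j\to0$ and $\eta_{j+1}>|\alpha_{j+1}-\alpha_j|$. Put $r_0=1/2$ and $r_1=c_1=1$. For numbers $q_j\ge j+1$ to be chosen, put $r_{j+1}=q_jr_j$ and $c_{j+1}=q_j^{-\alpha_j}c_j$. Define
\[
  m_j=c_j\,\mu_j(\cdot/r_j),\qquad w_j(r)=e^{-\eta_j|\log(r/r_j)|},\qquad G_j(x)=w_j(x)\,\bar m_j(x).
\]
Then $G_j(r_j)=c_j$ and
\[
  \frac{G_j(r_{j+1})}{c_{j+1}}=q_j^{\alpha_j-\eta_j}\bar\mu_j(q_j),\qquad
  \frac{G_{j+1}(r_j)}{c_j}=q_j^{-\alpha_j-\eta_{j+1}}\bar\mu_{j+1}(1/q_j).
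\]
Both ratios tend to zero as $q_j\to\infty$. Take $q_j$ so large that both are at most $1/j$ and that $c_{j+1}\le c_j/2$. Let $\zeta_j(\rmd z)=w_j(|z|)\,m_j(\rmd z)$. By \eqref{E:uniform},
\begin{equation}
\label{E:G}
  \bar\zeta_j(x)\le CG_j(x),\qquad G_j(rx)\le C(r^{-a/2}\vee r^{-2b})\,G_j(x).
\end{equation}
With $B_j=\{r_{j-1}<|z|\le r_{j+1}\}$, set $\pi=\sum_j\1_{B_j}\zeta_j$ and
\[
  \Gamma(\rmd z,\rmd y)=\sum_j\1_{B_j}(z)\1_{B_j}(y)\,\{w_j(|z|)\wedge w_j(|y|)\}\,m_j(\rmd z)\,Q(z,\rmd y).
\]
The measure $\pi$ is finite because $\zeta_{j+1}(B_{j+1})\le Cc_j/j$. Its normalization plays no role below.

Clearly $\Gamma\le\pi\otimes Q$. By the invariance of the $m_j$, the second marginal $\pi'$ of $\Gamma$ satisfies $\pi'\le\pi$. Define $K$ as follows. From $z$, propose $y$ according to $Q(z,\cdot)$, and accept it with probability $\rmd\Gamma/\rmd(\pi\otimes Q)$. Upon rejection, draw the new state from the normalized measure $\pi-\pi'$. Then $\pi K=\pi$.

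\smallskip
\emph{Step 3: local approximation.} For $r_j\le x<r_{j+1}$, consider the invariant measure
\[
  m^x=w_j(x)\,m_j+w_{j+1}(x)\,m_{j+1},\qquad G(x)=\overline{m^x}(x)=G_j(x)+G_{j+1}(x).
\]
It satisfies \eqref{E:uniform}. Fix $R>1$ and put $W=\{(z,y):x/R<|z|,|y|\le Rx\}$. We claim that, in total variation as $x\to\infty$,
\begin{equation}
\label{E:TV}
  \pi-m^x=o(G(x))\ \text{ on }\{|z|>x/R\},\qquad \Gamma-m^x\otimes Q=o(G(x))\ \text{ on }W.
\end{equation}

For $i\in\{j,j+1\}$, replacing $w_i(|z|)$ and $w_i(|y|)$ by $w_i(x)$ costs $o(G(x))$, by \eqref{E:uniform} and $\eta_i\to0$. The remaining error is at most twice the mass in $\{|z|>x/R\}$ of
\[
  \sum_{i\ne j,j+1}\1_{B_i}\zeta_i+\sum_{i=j,j+1}(1-\1_{B_i})\zeta_i .
\]
This measure vanishes on $\{r_j<|z|\le r_{j+1}\}$. Its mass above $r_{j+1}$ is at most $Cc_{j+1}/j$, and $c_{j+1}\le CG_{j+1}(x)$ by \eqref{E:G}. The region $\{x/R<|z|\le r_j\}$ is nonempty only if $x<Rr_j$. For large $j$, only $i=j\pm1$ contribute there. By \eqref{E:G}, their mass is at most
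\[
  C_R\{G_{j-1}(r_j)+G_{j+1}(r_j)\}\le C_R\,c_j/j\le C_R\,G_j(x)/j .
\]
This proves \eqref{E:TV}.

\smallskip
\emph{Step 4: conclusion.} By \eqref{E:TV}, $\bp(x)\sim G(x)$. Since $r_j^{-b}\le c_j\le r_j^{-a}$, it follows from \eqref{E:G} that $a/2\le\alpha\le b$. By \eqref{E:uniform} and the moment assumption on $Q$,
\[
  (m^x\otimes Q)(\{|y|>x\}\setminus W)\le C(R^{-a}+R^{b-\gamma})\,G(x).
\]
As $m^x$ is invariant, \eqref{E:TV} shows that $\Gamma(W\cap\{|y|>x\})/\bp(x)$ tends to $1$ when first $x$ and then $R$ tend to infinity. On $W$ we have $|y|\le R^2|z|$, so \eqref{E:nojump} holds.

Next, condition on $|X_0|>x$. In the same double limit, the following holds with probability tending to $1$: both $X_0$ and the proposal $y$ have norm at most $Rx$, and $y$ is accepted unless $|y|\le x/R$. A rejected proposal is replaced by a draw from a fixed law. Hence $|X_1-y|/|X_0|\to0$ in conditional probability, which gives Condition~\ref{C:H}.

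Finally, $G_{j+1}(r_j)=o(c_j)$ and \eqref{E:TV} show that $\pi_{r_j}-\mu_j\to0$ in total variation outside every neighbourhood of $0$. So $\pi_x$ does not converge.
\end{proof}

% =====================================================================
\section{Examples}
\label{S:examples}

Example~\ref{Ex:TARCH} addresses the question of Cline and Pu. Examples~\ref{Ex:matrix} and \ref{Ex:unilateral} require no densities. Example~\ref{Ex:sharp} shows that the tail need not be Pareto and that \eqref{E:mom} with $\gamma=\alpha$ is not enough.

\begin{example}
\label{Ex:TARCH}
Consider the threshold AR-ARCH model of order $d\ge2$,
\[
  \xi_t=a(X_{t-1})+b(X_{t-1})\eps_t,\qquad X_t=(\xi_t,\ldots,\xi_{t-d+1}).
\]
We use the following consequences of Assumptions A.1--A.6 in \cite{CP}.
\begin{itemize}
\item The errors have a bounded density that is locally bounded away from zero.
\item The functions $a$ and $b>0$ are locally bounded, with $a=a^*+o(|z|)$ and $b=b^*+o(|z|)$. Here $a^*$ and $b^*$ are positively homogeneous of degree one, bounded on $\Sp$, and continuous off finitely many hyperplanes through $0$.
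\item The function $|a^*|\vee b^*$ is bounded away from zero on $\Sp$, and $b^*$ is locally bounded away from zero off the coordinate hyperplanes.
\end{itemize}
Let $Q$ be the kernel of the model with coefficients $a^*,b^*$, and put $\alpha_0=\sup\{s:k(s)<1\}$. Cline and Pu ask whether the stationary distribution is regularly varying with index $\alpha_0$. We prove the following.

\smallskip
\emph{If $\E|\eps_1|^\gamma<\infty$ and $0<\alpha_0<\gamma$, then \eqref{E:BFTC} holds with $\alpha=\alpha_0$.}
\smallskip

Clearly \eqref{E:mom} holds, $\Delta(z)\to0$ as $|z|\to\infty$, the closed set $D$ has surface measure zero, and $\pi$ has unbounded support. By log-convexity, $k<1$ on $(0,\alpha_0)$ and $k(\alpha_0)=1$. Put $m=2d$.

\smallskip
\emph{Step 1: smoothing.} Fix $n\ge m$ and $\eta>0$. We claim that there is a $C$ such that, for all Borel sets $B$, all $\theta\in\Sp$ and all large $|z|$,
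\begin{equation}
\label{E:smooth}
  \Pr_z(X_n/|z|\in B)\vee\Pr_\theta(M_n\in B)\le\eta+C\operatorname{Leb}(B).
\end{equation}
Since $\eps_1$ has no atoms, $\Pr(|u+v\eps_1|\le\delta)\to0$ as $\delta\downarrow0$, uniformly over $|u|\vee v=1$, $v\geq0$. So there is a $\delta>0$ such that, with probability at least $1-\eta$, all of $|\xi_1|,\ldots,|\xi_n|$ lie between $\delta|z|$ and $|z|/\delta$. Along such paths, $X_t/|z|$ stays in a compact set off the coordinate hyperplanes for $t\ge d$, and thus $b(X_t)\ge c|z|$ for some $c>0$. Each of the last $d$ variables $\xi_t/|z|$ then has a bounded conditional density. This proves \eqref{E:smooth} for $X_n$, and the same argument applies to $M_n$.

Similarly, with probability at least $1/2$, $M_d$ lies in a fixed compact set off the coordinate hyperplanes. From such a set, the $d$-step transition density is locally bounded below off those hyperplanes. Hence
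\begin{equation}
\label{E:Doeblin}
  Q^m(\theta,\rmd y)\ge q(y)\,\rmd y\quad\text{for all $\theta\in\Sp$, with $q>0$ almost everywhere}.
\end{equation}

\smallskip
\emph{Step 2: rigidity.} Let $\omega$ be the image of $|y|^{\alpha_0}q(y)\,\rmd y$ on $\Sp$; it is equivalent to surface measure. Put $u_n=Q_{\alpha_0}^n1$. By \eqref{E:smooth} and the moment of order $\gamma$, the measures $Q^m_{\alpha_0}(\theta,\cdot)$ are uniformly absolutely continuous with respect to $\omega$. Together with \eqref{E:Doeblin} and Markov's inequality, this gives
\[
  \omega(u_n)\le u_{n+m}\le\eta\sup u_n+C_\eta\,\omega(u_n)\qquad\text{for every $\eta>0$}.
\]
On the other hand, $u_{n+m}=Q_{\alpha_0}^nu_m$ lies between $cu_n$ and $Cu_n$ for some $c>0$. Taking $\eta=c/2$, we find $\sup u_n\le C\inf u_n$. Since $\inf u_n\le k(\alpha_0)^n\le\sup u_n$, all the $u_n$ lie between two positive constants. So $Q$ has Cram\'er index $\alpha_0$ and satisfies Proposition~\ref{P:spectral}(i).

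Let $h$ be as in the proof of that proposition. By \eqref{E:Doeblin}, the Markov operator $f\mapsto h^{-1}Q_{\alpha_0}(hf)$ satisfies Doeblin's condition, which gives (ii). For (iii), take the space of all bounded Borel functions. Smoothness in $\xi$ follows from the moment of order $\gamma$. For $\xi\ne0$ and almost every $\theta$,
\[
  \Bigl|\int_0^\infty r^{\alpha_0+i\xi}q(r\theta)\,r^{d-1}\rmd r\Bigr|<\int_0^\infty r^{\alpha_0}q(r\theta)\,r^{d-1}\rmd r .
\]
By \eqref{E:Doeblin}, $Q^m_{\alpha_0+i\xi}$ is therefore a strict contraction for the norm $\sup|f/h|$. Hence (iii) holds, and $Q$ is rigid at $\alpha_0$.

\smallskip
\emph{Step 3: the index.} Let $|z|\to\infty$ along a sequence such that, for each $n$, the law of $X_n/|z|$ under $\Pr_z$ has a weak limit $\kappa_n$. By \eqref{E:smooth}, $\kappa_n$ is absolutely continuous for $n\ge m$, so $\kappa_{m+n}=\kappa_mQ^n$. For $0<s<\gamma$, \eqref{E:mom} and \eqref{E:smooth} show that $\int|y|^s\kappa_m(\rmd y)$ lies between two positive constants. By uniform integrability, all limit points of $\E_z|X_{m+n}|^s/|z|^s$ thus lie between $C^{-1}\inf_\theta\E_\theta|M_n|^s$ and $C\sup_\theta\E_\theta|M_n|^s$, with $C$ independent of $n$. Lemma~\ref{L:drift} gives $\alpha=\alpha_0$, and $\E(|X_0|\wedge x)^s=O(x^s\bp(x))$ for $\alpha_0<s<\gamma$.

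\smallskip
\emph{Step 4: the thresholds.} Fix such an $s$, and split at $|X_0|=\delta x$ for $0<\delta<1$. By the last bound and \eqref{E:mom}, for large $x$,
\[
  \Pr\bigl(\operatorname{dist}(\Theta_m,D)<\eta\bigm||X_m|>x\bigr)
  \le C\delta^{\gamma-s}+C\delta^{-s}\sup_{|z|>\delta x}\Pr_z\bigl(\operatorname{dist}(\Theta_m,D)<\eta\bigr).
\]
Let $x\to\infty$, then $\eta\downarrow0$, then $\delta\downarrow0$. By \eqref{E:smooth} and tightness, we obtain \eqref{E:D}. Theorem~\ref{T:main}(ii) completes the proof.
\end{example}

\begin{example}
\label{Ex:matrix}
Let $d\ge2$ and $\Psi(z,\eps_1)=Az+o(|z|)$ in probability, where $A$ is a random invertible matrix with $\law(A)=\law(-A)$. Suppose that the closed semigroup generated by its support is strongly irreducible and contains a matrix with a unique, simple dominant eigenvalue. Assume that $k<1$ on $(0,\alpha_0)$, that $k(\alpha_0)=1$, that \eqref{E:mom} holds for some $\gamma>\alpha_0$, and that $\E[\|A\|^{\alpha_0}(\|A\|\vee\|A^{-1}\|)^\tau]<\infty$ for some $\tau>0$.

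By \cite[Theorem~A]{GLP}, on projective space $Q_{\alpha_0}$ has a positive continuous fixed function and a unique invariant probability measure. Moreover, for $\xi\ne0$, $Q_{\alpha_0+i\xi}$ has spectral radius less than $1$ on the even H\"older functions of small exponent. By symmetry, the operators $Q_w$ annihilate odd functions. If the exponent is less than $\alpha_0$, their H\"older operator norms are locally bounded near the line $\operatorname{Re}w=\alpha_0$, so they are analytic in $w$ there. Proposition~\ref{P:spectral} and Corollary~\ref{C:range}(i) now yield \eqref{E:BFTC} with $\alpha=\alpha_0$, for every stationary distribution with unbounded support.
\end{example}

\begin{example}
\label{Ex:unilateral}
Let $d=1$ and $\Psi(z,\eps_1)/z\dto A_\pm$, with a non-arithmetic tail kernel. Suppose that $A_+\ge0$, that $\Pr(A_-<0)>0$, and that $\E A_+^{\alpha_0}=\E(A_-\vee0)^{\alpha_0}=1$ for some $\alpha_0>0$. This is the unilateral case with equal indices, which is left aside in \cite[section~2]{ABB}. The kernel has Cram\'er index $\alpha_0$. By Proposition~\ref{P:line} and its proof, it is rigid at $\alpha_0$, and $\nu_{\alpha_0}$ lives on $(0,\infty)$. If \eqref{E:mom} holds for some $\gamma>\alpha_0$, then Corollary~\ref{C:range}(i) gives \eqref{E:BFTC}. In particular, the right tail is in $\RV_{-\alpha_0}$, and the left tail is of smaller order.
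\end{example}

\begin{example}
\label{Ex:sharp}
Let $A$, $B$ and $Z$ be independent, with $A$ lognormal and $\E A=1$, with $B\ge2$ and $\E B<\infty$, and with $Z$ uniform on $(0,1)$. Put
\[
  \Psi(z,(A,B,Z))=\begin{cases}B,& z\le1,\\ Az\,\1\{Z>1/(2+\log z)\},& z>1.\end{cases}
\]
Then $A_+=A$, $A_-=0$, and \eqref{E:mom} holds with $\gamma=1$. Let $H(b,x)$ be the expected number of visits to $(x,\infty)$, starting from $b$, before the chain enters $(-\infty,1]$. Since $\E\log A<0$, we have $H(b,b/2)\le C$ and $H(b,1)\le C\log b$ for $b\ge2$. So there is a stationary distribution, and $\bp(x)$ is proportional to $\E H(B,x)$ for $x\ge1$.

Tilt the law of $A$ by the factor $A$, and let $S_n$ be the resulting multiplicative random walk started at $b$. Its logarithm has positive drift. If $\tau_x$ is its first passage time above $x$, a change of measure and the boundedness of renewal measures on unit intervals give
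\[
  xH(b,x)\le Cb\,\E\prod_{n<\tau_x}\Bigl(1-\frac1{2+\log(S_n\vee1)}\Bigr).
\]
The right-hand side tends to zero as $x\to\infty$, because $\log S_n$ grows linearly.

First take $B=2$. Then \eqref{E:mom} holds for every $\gamma$, and Lemma~\ref{L:drift} gives $\alpha=1$. By Corollary~\ref{C:line}, \eqref{E:BFTC} holds. Yet $x\bp(x)\to0$, so the tail is not asymptotically Pareto.

Next let $\Pr(B=b_j)=p_j=2^{-j}/b_j$ for $j\ge1$, with the remaining mass $p_0$ at $b_0=2$. Let the $b_j$ increase so fast that $\E B^s=\infty$ for all $s>1$ and, for all $j\geq1$,
\[
  \sum_{i<j}p_iH(b_i,b_j/2)\le p_j,\qquad\sum_{i>j}p_iH(b_i,1)\le p_j .
\]
Again $\alpha=1$. But now $\pi(\{b_j\})\ge C^{-1}\bp(b_j/2)$ for all $j$, so $\bp$ is not regularly varying. The requirement $\gamma>\alpha$ in Theorem~\ref{T:main}(ii) therefore cannot be relaxed to $\gamma=\alpha$.
\end{example}

\end{document}
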